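# Graded quantum groups beyond the twisted double

Claude

*Autonomous unpublished manuscript*

**Abstract.** Virelizier's twisted double extends the Drinfeld double $D(A)$ to a quasitriangular group-coalgebra whenever the group acts by Hopf automorphisms of $A$. We replace $\operatorname{Rep}D(A)$ by any factorizable finite braided tensor category over $\mathbb C$, and Hopf automorphisms by any algebraic action. We prove that a crossed extension exists if and only if it exists on the finite subgroups of prime-power order. We also determine exactly the connected groups for which it always exists. This gives graded quantum groups for the whole adjoint group of a simple Lie algebra, and enlarges the group $GL_N$ in Virelizier's twisted double of Nichols' Hopf algebra to $Sp_{2N}$.

## 1. Results

The ground field is $\mathbb C$ unless stated otherwise. Let $\mathcal C$ be a factorizable finite braided tensor category, not necessarily semisimple. An *action* of a group $G$ on $\mathcal C$ is a monoidal functor $g\mapsto T_g$ to the braided autoequivalences of $\mathcal C$.

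A *crossed extension* is a rigid braided $G$-crossed category $\mathcal D=\bigoplus_{g\in G}\mathcal D_g$, in Turaev's sense, with $\mathcal D_1=\mathcal C$ and every $\mathcal D_g$ a nonzero finite abelian category. An action *extends* if it is isomorphic to the one induced by the crossing of such a $\mathcal D$. The obstruction to extending is a class $o\in H^4(G,\mathbb C^\times)$ [ENO, DN2].

Group cohomology always refers to the abstract group. For a complex algebraic group $G$, we write $BG$ for its topological classifying space.

### Previous results

Virelizier [V] constructs a quasitriangular Hopf $G$-coalgebra from any action of $G$ by Hopf automorphisms on a finite-dimensional Hopf algebra $A$. Thus the induced action on $\operatorname{Rep}D(A)$ extends.

Graded centres [GNN, TV] generalize this to actions on a Drinfeld centre $\mathcal Z(\mathcal A)$ that come from actions on $\mathcal A$. For fusion categories and finite groups, $o$ is also known to vanish when $|G|$ is prime to the dimension [ENO], for permutation actions [GJ], and for the canonical orthogonal actions on pointed categories of odd order [EG].

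Non-semisimple categories can have much larger symmetry groups. The group $\operatorname{Aut}^{br}(\mathcal C)$ is linear algebraic, and for the small quantum group $u_q(\mathfrak g)$ it contains the adjoint group $G^{ad}$ [DEN]. The automorphisms $E_i\mapsto\alpha_iE_i$ used in [V] account only for a maximal torus.

For non-abelian groups there are generically defined holonomy braidings [KR, BGPR], and Kinnear [K] constructs an associated invertible anomaly theory. Feigin and Lentner [FL, §1.3] ask for an extension theory for algebraic groups. They also ask for a crossed extension of $\operatorname{Rep}u_q(\mathfrak g)$ by a Borel subgroup, and expect one for the whole group.

### New results

*Algebraic actions* are defined in §3. They include rational actions by automorphisms of a factorizable Hopf algebra, and the algebraic group actions of [DEN, §2.2]. For a linear algebraic group $G$ with identity component $G^\circ$, put
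$$e(G)=|G/G^\circ|\cdot\operatorname{exponent}\big(\operatorname{Tors}H_4(BG^\circ,\mathbb Z)\big).$$

**Theorem A.** *Let $G$ be a linear algebraic group.*

1. *An algebraic action of $G$ on $\mathcal C$ extends if and only if its restriction to every finite subgroup of prime-power order extends.*
2. *Its obstruction satisfies $o^{e(G)}=1$.*
3. *Suppose $G$ is connected. All algebraic actions of $G$ on all factorizable categories extend if and only if $H_4(BG,\mathbb Z)$ is torsion-free.*

By (1), Virelizier's hypothesis need only hold on each finite subgroup of prime-power order, and the Hopf algebra $A$ may depend on the subgroup. His own setting is the case $G=\operatorname{Aut}_{\rm Hopf}(A)$. By (2), no such hypothesis is needed when $e(G)=1$.

The next theorem does not even require a coherent action as input.

**Theorem B.** *Let $G$ be a connected linear algebraic group with $\pi_1(G)$ torsion-free. Every homomorphism of algebraic groups $G\to\operatorname{Aut}^{br}(\mathcal C)$ is induced by a crossed extension.*

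This covers simply connected groups, connected solvable groups and $GL_N$. It also shows that every factorizable $\mathcal C$ has a crossed extension by a finite cover of the whole group $\operatorname{Aut}^{br}(\mathcal C)^\circ$.

By a *quasitriangular quasi-Hopf $G$-coalgebra* we mean algebras $H_g$, coproducts $\Delta_{g,h}:H_{gh}\to H_g\otimes H_h$, associators, crossings and $R$-matrices $R_{g,h}\in H_g\otimes H_h$ which make $\bigoplus_g\operatorname{Rep}H_g$ a crossed extension. The crossings are algebra isomorphisms which preserve the coproducts up to specified twists and compose up to specified inner automorphisms.

**Theorem C.** *Let $H$ be a factorizable Hopf algebra of dimension $n$, and let $G$ be a connected linear algebraic group.*

1. *If $n$ is prime to $|\operatorname{Tors}\pi_1(G)|$, every algebraic action of $G$ on $\operatorname{Rep}H$ extends.*
2. *Every crossed extension of $\operatorname{Rep}H$ by $G$ comes from a quasitriangular quasi-Hopf $G$-coalgebra with $H_1=H$ and $\dim H_g=n$ for all $g$.*

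**Corollary D.** *Let $\mathfrak g$ be simple. Let $q$ have odd order $\kappa>1$, prime to the determinant of the Cartan matrix, and prime to $3$ in type $G_2$.*

1. *The natural action of $G^{ad}$ on $\operatorname{Rep}u_q(\mathfrak g)$ is induced by a quasitriangular quasi-Hopf $G^{ad}$-coalgebra. Its neutral component is $u_q(\mathfrak g)$, and all its components have dimension $\kappa^{\dim\mathfrak g}$.*
2. *If $\kappa$ is sufficiently large, and prime to $3$ in type $D_4$, then every action of every group on $\operatorname{Rep}u_q(\mathfrak g)$ extends.*
3. *Let $E(N)$ be Nichols' Hopf algebra of dimension $2^{N+1}$, used in [V, §4]. Then $D(E(N))$ is the neutral component of a quasitriangular quasi-Hopf $Sp_{2N}$-coalgebra whose crossing induces all of $\operatorname{Aut}^{br}(\operatorname{Rep}D(E(N)))^\circ=PSp_{2N}$.*

One cannot ask for a Hopf group-coalgebra in the strict sense of [V] here. Its crossing would fix the $R$-matrix of $D(A)$, hence preserve $A$ and $A^*$, and hence come from $\operatorname{Aut}_{\rm Hopf}(A)$. For $A=E(N)$ this group is only $GL_N$.

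These are existence theorems, with braidings defined for all pairs of group elements. We do not give formulas, treat ribbon structures, or claim that the components form an algebraic sheaf over $G$.

**Method.** The group $H^4(G,\mathbb C^\times)$ is nonzero already for $G=\mathbb C^\times$, so we cannot argue that it vanishes. Instead we note that the value of $o$ on one cycle is computed from finitely many matrices. We transfer the computation to $\overline{\mathbb F}_p$, where algebraic groups are locally finite. This is the Ax–Grothendieck method. Beke [B] used a related comparison of bar complexes to study the Friedlander–Milnor conjecture. We do not use that conjecture.

## 2. The obstruction

### 2.1. Frames

Let $K$ be any algebraically closed field. A *presented category* is the category $\mathcal C$ of finite-dimensional modules over a finite-dimensional $K$-algebra $\Lambda$, with a braided monoidal structure. We require the product to be bilinear and right exact in each variable, and the unit to be simple. Every finite braided tensor category is equivalent to one of these.

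Algebras, bimodules and bimodule maps in $\mathcal C$ form a monoidal bicategory under the braided tensor product. We write $M:A\to B$ for an $(A,B)$-bimodule and $\circ$ for the relative tensor product.

Let $\mathbf P(\mathcal C)$ be the 2-categorical group of invertible algebras, invertible bimodules and isomorphisms. Let $\mathcal P(\mathcal C)$ be its truncation, in which isomorphic bimodules are identified.

The group $\pi_1\mathbf P(\mathcal C)$ is the abelian group $Z$ of invertible objects of $\mathcal C$. These objects are simple, so $|Z|\le\dim\Lambda$. The group $\pi_2\mathbf P(\mathcal C)$ is $K^\times$, with trivial action of $\pi_0$.

A *frame* on a group $G$ consists of invertible algebras $A_g$, invertible bimodules $M_{g,h}:A_g\otimes A_h\to A_{gh}$, and isomorphisms
$$a_{f,g,h}:M_{fg,h}\circ(M_{f,g}\otimes A_h)\longrightarrow M_{f,gh}\circ(A_f\otimes M_{g,h}).\tag{1}$$
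The two sides of the pentagon for $a$ differ by a scalar $\nu(f,g,h,k)\in K^\times$, the *defect*. We use the standard obstruction theory of 2-categorical groups [ENO, §8; DN2, §2]:

- Algebras $A_g$ representing a homomorphism $G\to\pi_0\mathbf P(\mathcal C)$ can be completed to a frame if and only if a class in $H^3(G,Z)$ vanishes.
- The defect is a 4-cocycle. Its class depends only on the isomorphism class of the monoidal functor $G\to\mathcal P(\mathcal C)$ given by $(A,M)$. Rescaling $a$ changes $\nu$ by an arbitrary coboundary.

Since $K^\times$ is divisible,
$$H^4(G,K^\times)=\operatorname{Hom}(H_4(G,\mathbb Z),K^\times).\tag{2}$$

For a subset $S\subset G$, call a tuple *admissible* if all products of consecutive entries lie in $S$. A *frame on $S$* consists of the above data for admissible tuples only. Its defect is defined on admissible quadruples.

### 2.2. Frames and actions

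Now let $\mathcal C$ be a factorizable finite braided tensor category over $\mathbb C$.

If $A$ is invertible, both $V\mapsto V\otimes A$ and $V\mapsto A\otimes V$ are monoidal equivalences from $\mathcal C$ to $A$-bimodules. In particular, for a right $A$-module $N$, the bimodule $A\otimes N$ is isomorphic to some $V\otimes A$. So $N\otimes_A-$ is exact. The internal Hom of right modules is $(N\otimes_A{}^*N')^*$, so the module category $\mathcal C_A$ is exact. Therefore $A\mapsto\mathcal C_A$ identifies $\mathbf P(\mathcal C)$ with the Picard 2-categorical group of $\mathcal C$ [DN1, §3].

The braided autoequivalence $\partial_A$ is defined by natural bimodule isomorphisms
$$\phi^A_V:A\otimes V\longrightarrow\partial_A(V)\otimes A,$$
compatible with tensor products in $V$. A *marking* of $A$ by an autoequivalence $F$ is such a family with $F$ in place of $\partial_A$. It is the same thing as a monoidal isomorphism $F\cong\partial_A$.

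The assignment $\partial$ is a monoidal functor, as follows.

- Markings of $A$ by $F$ and of $B$ by $F'$ give the marking $(\phi^A_{F'V}\otimes B)(A\otimes\phi^B_V)$ of $A\otimes B$ by $FF'$.
- For invertible $M:A\to B$, the two markings induce isomorphisms from $M\otimes V$ to $F(V)\otimes M$ and to $F'(V)\otimes M$. The isomorphism $\partial_M:F\to F'$ is the unique one carrying the first to the second.

The functor $\partial$ is an equivalence from $\mathcal P(\mathcal C)$ to the categorical group of braided autoequivalences. On $\pi_0$ this is [DN1, Corollary 4.6]. On $\pi_1$, monoidal automorphisms of the identity are half-braidings on $\mathbf 1$. By factorizability these are exactly the objects $V\boxtimes V^*$ with $V\in Z$.

An action therefore determines a frame, and $o=[\nu]$. A frame with $\nu=1$ gives a crossed extension with $\mathcal D_g=\mathcal C_{A_g}$ inducing that action. For finite groups, the converse holds too [ENO, Theorem 7.12; DN2, §8].

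These references work with finite groups, but the construction does not need finiteness. The product and associator are given by $M$ and $a$. The crossing and braiding are defined by isomorphisms $X\otimes Y\cong T_g(Y)\otimes X$ of $\mathcal C$-module functors of $X\in\mathcal D_g$. Each axiom involves finitely many components and is checked in the same way.

For rigidity, the module functor $X\otimes-:\mathcal C\to\mathcal D_g$ has exact module adjoints on both sides, because both module categories are exact. Applying $-\boxtimes_{\mathcal C}\mathcal D$ gives $\mathcal D$-linear adjoints of $X\otimes-:\mathcal D\to\mathcal D$. Their values at $\mathbf 1$ are the duals of $X$.

## 3. Definability

"Definable" means first-order definable, with parameters, in the language of fields. Over an algebraically closed field this is the same as constructible. We use two standard facts.

**(L)** A first-order sentence true in $\mathbb C$ is true in $\overline{\mathbb F}_p$ for all large $p$.

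**(U)** If a constructible set over $\mathbb C$ is the union of an increasing sequence of constructible subsets, it equals one of them.

The first is the Lefschetz principle. The second follows by noetherian induction, since an irreducible complex variety is not a countable union of proper closed subsets.

### 3.1. Coding by matrices

A multilinear functor on $\Lambda$-modules that is right exact in each variable is given by a finite-dimensional bimodule, namely its value on the regular modules. In particular
$$V\otimes W=\Theta\otimes_{\Lambda\otimes_K\Lambda}(V\otimes_KW)$$
for some bimodule $\Theta$. Natural transformations between such functors are bimodule maps, and their equality can be checked on the regular modules. So a presented category is specified by finitely many matrices, as in [DEN, §3.1].

The same holds for objects, algebras, bimodules, monoidal autoequivalences and markings. Tensor products and relative tensor products are cokernels of matrices. Row reduction gives definable bases of these cokernels and definable matrices for the induced maps.

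Consequently, once dimensions are bounded, the axioms for all these structures are first-order conditions on matrix entries. The formulas do not depend on $K$. The defect of a frame on a finite set is a definable function of its matrices.

Say that an invertible bimodule has *size at most $d$* if it and an inverse have dimension at most $d$. An invertible algebra $A$ has *size at most $d$* if it and an inverse $B$ have dimension at most $d$, and there are invertible bimodules $A\otimes B\to\mathbf 1$ and $B\otimes A\to\mathbf 1$ of size at most $d$. These conditions are first-order too.

### 3.2. Algebraic actions

An action $(T_g)$ of a linear algebraic group $G$ is *algebraic* if there are

- a constructible set $X_0$ with a constructible surjection $t\mapsto\bar t$ onto $G$,
- a constructible family $(F_t)_{t\in X_0}$ of braided autoequivalences, and
- monoidal isomorphisms $F_t\cong T_{\bar t}$,

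such that the induced isomorphisms $\gamma:F_tF_{t'}\to F_{t''}$, for $\bar t\,\bar t'=\bar t''$, depend constructibly on $(t,t',t'')$.

For a rational action by Hopf automorphisms preserving the $R$-matrix, take $X_0=G$. For an action as in [DEN, §2.2], take a finite open cover of $G$ that trivializes the vector bundle with fibres $T_g(\Lambda)$.

By [DEN, Proposition 3.1], $\operatorname{Aut}^{br}(\mathcal C)$ is a quotient of an algebraic group whose points are matrices describing braided autoequivalences. Taking a fibre product gives a constructible family $(F_t)$ for any algebraic homomorphism $\rho:G\to\operatorname{Aut}^{br}(\mathcal C)$.

If the identity functor has no nontrivial monoidal automorphisms, then $\gamma$ is unique, hence definable and coherent. In that case $\rho$ defines an algebraic action.

### 3.3. Systems

Let $\mathcal C$ be a presented category over $K$, and let $G\subset GL_r(K)$ be a closed subgroup. A *system* consists of:

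- a definable set $X$ with a definable surjection $x\mapsto\bar x$ onto $G$;
- a definable family $(A_x)_{x\in X}$ of invertible algebras of bounded size;
- a definable set $Y$ of quadruples $(x,y,z,M)$, where $\bar x\bar y=\bar z$ and $M:A_x\otimes A_y\to A_z$ is invertible of bounded size.

We require every triple with $\bar x\bar y=\bar z$ to occur in $Y$. Then $\bar x\mapsto[A_x]$ is a well-defined homomorphism $G\to\pi_0\mathbf P(\mathcal C)$.

The system is *coherent* if, for any four bimodules from $Y$ that fit together as in (1), the two composites are isomorphic. Once the defining formulas and the size bound are fixed, being a system and being coherent are first-order conditions on the parameters.

A frame *in the system* has $A_g=A_{s(g)}$ for some lifts $s(g)\in X$, and bimodules taken from $Y$. In a coherent system, every frame on a subset extends to a frame on $G$: make the remaining choices arbitrarily.

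**Lemma 1.** *Let $\mathcal C$ be factorizable over $\mathbb C$.*

(a) *For an algebraic homomorphism $\rho:G\to\operatorname{Aut}^{br}(\mathcal C)$, there is a system with $[\partial_{A_x}]=\rho(\bar x)$.*

(b) *For an algebraic action, there is a coherent system in which every frame on a subgroup has defect class equal to the restriction of $o$.*

*Proof.* In both cases we have a family $(F_t)_{t\in X_0}$. Let $X_d$ be the definable set of triples $(t,A,\phi)$, where $A$ is invertible of size at most $d$ and $\phi$ is a marking of $A$ by $F_t$. Since $\partial$ is essentially surjective, the images of the $X_d$ cover $X_0$. By (U), some $X_d$ surjects onto $X_0$. Call it $X$, and write $F_x=F_t$ and $\bar x=\bar t$.

For (a), each triple with $\bar x\bar y=\bar z$ admits an invertible bimodule, because $\partial$ is full. By (U), it admits one of size at most a constant. Let $Y$ consist of all those within this bound.

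For (b), impose also the condition $\partial_M=\gamma:F_xF_y\to F_z$. By §2.2, this is an equality of natural transformations built from the markings, $M$, $\gamma$ and the structure of $\mathcal C$. So it is definable. It singles out exactly one isomorphism class of $M$, since $\partial$ is fully faithful. Again (U) bounds the size.

The isomorphisms $\gamma$ are associative and $\partial$ is faithful, so the system is coherent. Finally, $\partial$ carries the monoidal functor of any frame in the system to one isomorphic to the given action. ∎

## 4. Three lemmas on groups

Let $\Gamma$ be Whitehead's quadratic functor. Thus $\Gamma(B)=H_4(K(B,2),\mathbb Z)$, and homomorphisms out of $\Gamma(B)$ are quadratic forms on $B$.

**Lemma 2.** *Let $G$ be a connected complex linear algebraic group. Then $H_3(BG,\mathbb Z)=0$, and the natural map $H_4(BG,\mathbb Z)\to\Gamma(\pi_1G)$ is injective on torsion. Every prime dividing $e(G)$ divides $|\operatorname{Tors}\pi_1G|$.*

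*Proof.* The space $BG$ is simply connected and $\pi_3(BG)=\pi_2(G)=0$. Hence $H_3(BG,\mathbb Z)=0$. Whitehead's exact sequence contains
$$\pi_4(BG)\to H_4(BG,\mathbb Z)\to\Gamma(\pi_1G).$$
The group $\pi_4(BG)=\pi_3(G)$ is free abelian. The first map is rationally injective, since $BG$ is rationally a product of Eilenberg–Mac Lane spaces. Its image is therefore torsion-free, which gives the second assertion.

The last assertion follows from the formulas $\Gamma(B\oplus B')=\Gamma(B)\oplus\Gamma(B')\oplus(B\otimes B')$ and $\Gamma(\mathbb Z)=\mathbb Z$, and the fact that $\Gamma(\mathbb Z/j)$ has order $j\gcd(j,2)$. ∎

For $G$ as in Lemma 2, let $\mathbf G$ be the split reductive group over $\mathbb Z$ with $\mathbf G(\mathbb C)=G/R_u(G)$. Then $BG\simeq B\mathbf G(\mathbb C)$. We use the theorem of Friedlander and Mislin [FM, Theorem 1.4]: there is a map
$$B\big(\mathbf G(\overline{\mathbb F}_p)\big)\to B\mathbf G(\mathbb C)$$
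inducing isomorphisms on homology and cohomology with finite coefficients of order prime to $p$.

**Lemma 3.** *Let $L$ be a locally finite group with a normal $p$-subgroup $U$ such that $L/U\cong\mathbf G(\overline{\mathbb F}_p)$.*

(a) *The integer $e(G)$ kills $H^4(L,\overline{\mathbb F}_p^\times)$.*

(b) *If $\pi_1G$ is torsion-free and $Z$ is an $L$-module with $|Z|<p$, then $H^3(L,Z)=0$.*

*Proof.* The group $U$ is acyclic with coefficients in $\mathbb Z[1/p]$, and $L$ is rationally acyclic. So for a prime $\ell\ne p$,
$$H_4(L,\mathbb Z)_{(\ell)}\cong H_5(L,\mathbb Z/\ell^\infty)\cong H_5(BG,\mathbb Z/\ell^\infty)\cong\big(\operatorname{Tors}H_4(BG,\mathbb Z)\big)_{(\ell)}.$$
The last step uses $H_5(BG,\mathbb Q)=0$. The group $H_4(L,\mathbb Z)$ is torsion, and $\overline{\mathbb F}_p^\times$ has no $p$-torsion. So (a) follows from (2).

In (b), $U$ acts trivially because $|Z|<p$. The quotient $L/U$ is generated by tori, which are divisible, so it acts trivially too. Hence $H^3(L,Z)=H^3(BG,Z)$. This vanishes because $H_3(BG,\mathbb Z)=0$ and $H_2(BG,\mathbb Z)=\pi_1G$ is free. ∎

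**Lemma 4.** *Given $r$ and $c$, there is an integer $m=m(r,c)$, independent of $p$, with the following property. Let $L\subset GL_r(\overline{\mathbb F}_p)$ be a closed subgroup with at most $c$ components, and let $\ell\neq p$ be prime. Then $H_4(L,\mathbb Z)_{(\ell)}$ is generated by the images of $H_4(P,\mathbb Z)$ for the $\ell$-subgroups $P$ of order at most $m$.*

*Proof.* Dividing by the unipotent radical does not change $H_4(L,\mathbb Z)_{(\ell)}$. Finite $\ell$-subgroups of the quotient lift isomorphically, by local finiteness and Sylow's theorem. So we may assume that $L^\circ$ is reductive of rank at most $r$.

By local finiteness and transfer, every class in $H_4(L,\mathbb Z)_{(\ell)}$ comes from a finite $\ell$-subgroup $P$. Choose a finite field over which $L$ and all elements of $P$ are defined. By Steinberg's theorem [C, Theorem 3.4.1], the number of Frobenius-stable maximal tori of $L^\circ$ is a power of $p$. The group $P$ permutes them, so it normalizes one of them, say $\mathbf T$.

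Let $D\cong(\mathbb Z/\ell^\infty)^s$, with $s\le r$, be the $\ell$-primary part of $\mathbf T$. Put $Q=DP$ and $W=Q/D$. The $\ell$-group $W$ embeds in $N_L(\mathbf T)/\mathbf T$. So $|W|\le w$, where $w$ depends only on $r$ and $c$.

By the Künneth formula, $H_j(D,\mathbb Z)$ is zero for even $j>0$, and is a finite sum of copies of $\mathbb Z/\ell^\infty$ for odd $j$. If $W=1$, then $H_4(Q,\mathbb Z)=0$ and our class is zero.

Otherwise $\ell\le w$, and there are only finitely many possibilities for the abstract group $Q$. Indeed, there are finitely many choices of $\ell$, $s$ and $W$. There are finitely many conjugacy classes of homomorphisms $W\to GL_s(\mathbb Z_\ell)$, by Jordan–Zassenhaus. Finally $H^2(W,D)$ is finite, being a subquotient of a finite sum of copies of $\mathbb Z/\ell^\infty$ that is killed by $|W|$.

In the spectral sequence of $D\to Q\to W$, the only terms of total degree four are
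$$H_4(W,\mathbb Z),\qquad H_3(W,H_1(D)),\qquad H_1(W,H_3(D)).$$
The first is finite, and the others are finite by the argument just given. So $H_4(Q,\mathbb Z)$ is finite. As $Q$ is locally finite, some finite subgroup of $Q$ surjects onto it in homology.

Choose such a subgroup for each of the finitely many groups $Q$, and let $m$ bound their orders. ∎

## 5. Proofs of Theorems A and B

Fix an embedding $G\subset GL_r(\mathbb C)$ and polynomial equations for $G$. By Bézout's theorem, any subgroup of $GL_r$ cut out by equations of the same degrees, over any algebraically closed field, has at most $c$ components, for some fixed $c$.

To *transfer* a finite list of first-order statements means the following. Replace all their complex parameters by variables, quantify these existentially, and apply (L).

We always include in the list the statements that the parameters define a presented category, a closed subgroup of $GL_r$, and a system with the given size bound. The subgroup obtained over $\overline{\mathbb F}_p$ is denoted $L$. It is locally finite. Over $\overline{\mathbb F}_p$ we use only §2.1, so the transferred category need not be rigid or factorizable.

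### Proof of A(1)

An extension restricts to every subgroup. Conversely, suppose that $o$ vanishes on every finite subgroup of prime-power order. We show that $o=1$.

Take the coherent system of Lemma 1(b). If $o\ne1$, then by (2) there is a bar cycle
$$z=\sum_i n_i[g_{i1}|g_{i2}|g_{i3}|g_{i4}]$$
with $o(z)\ne1$. Let $S$ be the finite set of products of consecutive entries of these quadruples, and let $m=m(r,c)$. With the integers $n_i$ fixed, the following statements are first-order and true over $\mathbb C$.

(i) The system is coherent.

(ii) The chain $z$ is a cycle, and some frame on $S$ in the system has $\nu(z)\ne1$.

(iii) Every frame in the system on a subgroup of prime-power order at most $m$ has defect a coboundary.

In (ii), being a cycle is a Boolean combination of equalities between products of the $g_{ij}$. In (iii), the subgroup, the frame and a trivializing cochain involve boundedly many field elements.

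Transfer these statements, and extend the frame in (ii) to $L$. Its defect gives a nontrivial homomorphism $H_4(L,\mathbb Z)\to\overline{\mathbb F}_p^\times$.

By (iii) and Lemma 4, this homomorphism is trivial on the $\ell$-primary part for each $\ell\ne p$. It is trivial on the $p$-primary part because the target has no $p$-torsion. Since $H_4(L,\mathbb Z)$ is torsion, this is a contradiction. ∎

### Proof of A(2)

Suppose $o(z)^{e(G)}\ne1$ for some cycle $z$. Let $\mathbf G$ be the split form of $G^\circ/R_u(G^\circ)$. Transfer (i), the version of (ii) with $\nu(z)^{e(G)}\neq1$, and the following statement.

(iv) A specified definable subgroup is normal of index $|G/G^\circ|$. A specified definable map from it to $\mathbf G(K)$ is a surjective homomorphism, and every $u$ in its kernel satisfies $(u-1)^r=0$.

Over $\overline{\mathbb F}_p$ this kernel is a $p$-group. By Lemma 3(a) and restriction–corestriction, $e(G)$ kills $H^4(L,\overline{\mathbb F}_p^\times)$. Extending the transferred frame to $L$ contradicts $\nu(z)^{e(G)}\neq1$. ∎

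### Proof of A(3)

If $H_4(BG,\mathbb Z)$ is torsion-free, apply A(2).

Otherwise let $\tau\ne0$ be a torsion class. By Lemma 2 its image in the finitely generated group $\Gamma(\pi_1G)$ is nonzero. So there is a quadratic form $q_0$ on $\pi_1G$, with values in the $j$-th roots of unity for some $j$, which is nontrivial on $\tau$. It factors through the finite group $B_0=\pi_1G/j\pi_1G$.

On $B=B_0\times\widehat{B_0}$, the form $q_1(b,\chi)=q_0(b)\chi(b)$ is nondegenerate. Let $\mathcal C$ be the corresponding pointed factorizable category.

Let $\widetilde G\to G$ be the finite covering with kernel $B_0$. It is algebraic. Let $\mu$ be a 2-cocycle for this central extension. Put $A_g=\mathbf 1$, and let $M_{g,h}$ be the invertible object $\mu(g,h)$. The resulting action is algebraic: take $X_0=\widetilde G$ and $F_t=\mathrm{id}$, with $\gamma$ the monodromy with $tt't''^{-1}\in B_0$.

Its obstruction is the Pontryagin square of $\mu$ [ENO, Proposition 7.3 and §8.7]. Up to inversion, this is the composite
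$$H_4(G,\mathbb Z)\to H_4(BG,\mathbb Z)\to\Gamma(B)\xrightarrow{q_1}\mathbb C^\times.$$

Milnor [M, Theorem 1] proved that $H_*(G,\mathbb Z/k)\to H_*(BG,\mathbb Z/k)$ is surjective for all $k\ge1$. The torsion class $\tau$ is the Bockstein of a class in some $H_5(BG,\mathbb Z/k)$, so it lifts to $H_4(G,\mathbb Z)$. Hence $o\ne1$.

By the proof of A(1), $o$ is nontrivial on a finite subgroup. So the action does not extend. ∎

### Proof of Theorem B

Take the system of Lemma 1(a). Fix lifts $s(g)\in X$ and put $A_g=A_{s(g)}$. A *solution on $S$* is a frame on $S$ with these algebras, arbitrary invertible bimodules, and $\nu=1$.

*Step 1: every finite set $S$ has a solution.* In any system, the invertible bimodules $A_x\otimes A_y\to A_z$ are obtained from one in $Y$ by tensoring with elements of $Z$. These elements have dimension at most $\dim\Lambda$. So the sizes of all such bimodules are bounded in terms of $\dim\Lambda$, $\dim\Theta$ and the size bound of the system.

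Thus "there is no solution on $S$" is a first-order statement about the parameters and the lifts $s(g)$, $g\in S$, uniformly in the field. Suppose it holds. Transfer it, together with (iv), to a characteristic $p>\dim\Lambda$.

Extend the transferred lifts to all of $L$. By Lemmas 2 and 3,
$$H^3(L,Z)=0,\qquad H^4(L,\overline{\mathbb F}_p^\times)=0.$$
By §2.1, the chosen algebras can be completed to a frame on $L$ with $\nu=1$. Its restriction is a solution on the transferred set $S$, a contradiction.

*Step 2: passage to $G$.* For each pair $(g,h)$ there are exactly $|Z|$ isomorphism classes of invertible bimodules $A_g\otimes A_h\to A_{gh}$. Let $\Omega$ be the product of these finite sets, a compact space.

For finite $S$, let $\Omega_S\subset\Omega$ consist of the choices whose restriction to $S$ underlies a solution. It is closed, since the condition involves finitely many coordinates. It is nonempty by Step 1. Also $\Omega_{S\cup S'}\subset\Omega_S\cap\Omega_{S'}$. By compactness, some family $(M_{g,h})$ lies in every $\Omega_S$.

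For this family, isomorphisms (1) exist for all triples. Choose them arbitrarily. On each finite $S$ they differ from a solution by scalars, so $\nu$ agrees with a coboundary on the admissible quadruples.

Every 4-cycle is supported on the admissible quadruples of some finite $S$. So $\nu$ is trivial on all cycles, and $[\nu]=1$ by (2). After rescaling $a$, §2.2 gives a crossed extension inducing $\rho$. ∎

## 6. Hopf algebras

Let $\mathcal C=\operatorname{Rep}H$ with $H$ factorizable of dimension $n$. We first need Frobenius–Perron dimensions for a possibly infinite grading group. Write $P(X)$ for the projective cover of a simple object $X$.

**Lemma 5.** *Let $\mathcal D$ be a crossed extension of $\mathcal C$ by any group. Each $\mathcal D_g$ has a unique positive additive function $d$ such that*
$$d(V\otimes X)=\dim V\cdot d(X)\quad(V\in\mathcal C),\qquad d(P_g)=n,$$
*where $P_g=\sum_X d(X)P(X)$ is a formal sum over the simple objects of $\mathcal D_g$. Moreover:*

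(a) *$d(X\otimes Y)=d(X)d(Y)$ and $P_g\otimes P_h=nP_{gh}$.*

(b) *There are squarefree divisors $m_g$ of $n$ with $d(\mathcal D_g)\subset\mathbb Z\sqrt{m_g}$. The map $g\mapsto m_g$ is a homomorphism to $\mathbb Q^\times/\mathbb Q^{\times2}$.*

*Proof.* For simple $X,Y\in\mathcal D_g$ we have $\operatorname{Hom}(H\otimes X,Y)=\operatorname{Hom}(H,Y\otimes X^*)\neq0$. So $H\otimes-$ has a strictly positive matrix on the Grothendieck group. It has a positive eigenfunctional $d$, unique up to scale. The relation $H\otimes V\cong H^{\dim V}$ gives $d(V\otimes X)=\dim V\cdot d(X)$. The condition $d(P_g)=n$ fixes the scale.

Since $V\otimes X\cong X\otimes V$ for $V\in\mathcal C$, uniqueness gives
$$d(X\otimes Y)=c(g,h)d(X)d(Y)\qquad(X\in\mathcal D_g,\ Y\in\mathcal D_h)$$
for a positive normalized 2-cocycle $c$. By rigidity, tensor products with projectives are projective. Adjunction then gives
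$$P_g\otimes Y=c(gh,h^{-1})\,d(Y^*)\,P_{gh}.$$

Applying $d$ yields $c(g,h)d(Y)=c(gh,h^{-1})d(Y^*)$. Comparing with the case $g=1$ gives
$$c(gh,h^{-1})=c(g,h)c(h,h^{-1}).$$
The cocycle identity gives $c(g,h)c(gh,h^{-1})=c(h,h^{-1})$. Hence $c(g,h)^2=1$. So $c=1$ and $d(Y^*)=d(Y)$, which proves (a).

For $X,Y\in\mathcal D_g$, the number $d(X)d(Y)=\dim(X\otimes Y^*)$ is an integer. So $d(\mathcal D_g)\subset\mathbb Z\sqrt{m_g}$ for a unique squarefree $m_g$. It divides $n=\sum_X d(X)d(P(X))$, and it is multiplicative modulo squares by (a). ∎

Now take an action of any group $G$, not assumed to extend, and a frame for it with $A_1=\mathbf 1$ and $M_{1,g},M_{g,1}$ the identities. The frame gives categories $\mathcal D_g=\mathcal C_{A_g}$, products between them, and associators with defect $\nu$.

Pull the frame back to a free group surjecting onto $G$. There the obstruction vanishes, so we get a crossed extension with the same components and products. The function $d$ depends only on the module category $\mathcal D_g$. Hence the conclusions of Lemma 5 hold for the original frame.

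The next proof adapts the determinant argument of [ENO, Theorem 8.16], which goes back to Vafa's theorem.

**Lemma 6.** *If all $m_g=1$, then $o^{n^4}=1$. If $n$ is odd, then $o$ is always killed by a power of $n$.*

*Proof.* Suppose all $m_g=1$. Then $P_g$ is an actual projective generator. Put $H_g=\operatorname{End}(P_g)^{op}$ and $\omega_g=\operatorname{Hom}(P_g,-)$. We have
$$\mathcal D_g\simeq\operatorname{Rep}H_g,\qquad\dim\omega_g(X)=d(X),\qquad\dim H_g=n.$$

The functors $\omega_g(X)\otimes\omega_h(Y)$ and $\omega_{gh}(X\otimes Y)$ are exact in each variable. So they are represented by projective $H_g\otimes H_h$-modules. They have the same dimensions on simple objects, and are therefore isomorphic.

A choice of isomorphism gives an algebra map $\Delta_{g,h}:H_{gh}\to H_g\otimes H_h$. By Lemma 5(a), $H_g\otimes H_h$ is free of rank $n$ over $H_{gh}$.

The associators become units $\Phi_{f,g,h}\in H_f\otimes H_g\otimes H_h$ satisfying
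$$(1\otimes\Phi_{g,h,k})\,(\mathrm{id}\otimes\Delta\otimes\mathrm{id})(\Phi_{f,gh,k})\,(\Phi_{f,g,h}\otimes1)
=\nu^{\pm1}\,(\mathrm{id}\otimes\mathrm{id}\otimes\Delta)(\Phi_{f,g,hk})\,(\Delta\otimes\mathrm{id}\otimes\mathrm{id})(\Phi_{fg,h,k}),$$
where the sign depends only on the convention for $\nu$.

Let $\delta(f,g,h)$ be the determinant of left multiplication by $\Phi_{f,g,h}$. Take determinants of the displayed identity on the regular module, which has dimension $n^4$. By freeness, each of the five factors contributes the $n$-th power of the corresponding value of $\delta$. So $\nu^{\pm n^4}$ is the coboundary of $\delta^n$.

Now let $n$ be odd and the $m_g$ arbitrary. For each prime $\ell\mid n$, give $\mathbb C[\mathbb Z/\ell]$ the factorizable $R$-matrix of a nondegenerate symmetric bicharacter. The action of $\mathbb Z/2$ by inversion extends, since $H^4(\mathbb Z/2,\mathbb C^\times)=0$.

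The odd component of this extension is an indecomposable module category over $\mathrm{Vec}_{\mathbb Z/\ell}$. It is not the regular one, since it induces inversion. So it has a single simple object, of dimension $\sqrt\ell$.

Pull this extension back along the homomorphism $G\to\mathbb Z/2$ given by the exponent of $\ell$ in $m_g$. Take the external product of all these frames with the original one. The result is a frame over the factorizable Hopf algebra $H\otimes\bigotimes_{\ell\mid n}\mathbb C[\mathbb Z/\ell]$. It has the same defect $\nu$, and all its dimensions are integers. The first part now applies. ∎

### Proof of Theorem C

A connected complex algebraic group is generated by squares, since these contain a neighbourhood of the identity. So all $m_g=1$.

For (1), the class $o$ is killed by $n^4$, by Lemma 6, and by $e(G)$, by Theorem A(2). These integers are coprime by Lemma 2. So $o=1$.

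For (2), apply the construction of $H_g$, $\Delta$ and $\Phi$ in Lemma 6 to the given extension. Since $P_1=H$, we may take $H_1=H$ with its own coproduct.

The isomorphism $X\otimes Y\cong T_g(Y)\otimes X$ shows that the crossing preserves $d$. It therefore carries $P_h$ to $P_{ghg^{-1}}$, and is induced by algebra isomorphisms.

The braiding and the structure isomorphisms of the crossing now become natural automorphisms of tensor products of forgetful functors, up to the flip. These are units in the corresponding tensor products of the $H_g$. They are the required $R$-matrices, twists and conjugating elements. ∎

### Proof of Corollary D

For (1), the Hopf algebra $u_q(\mathfrak g)$ is factorizable of dimension $\kappa^{\dim\mathfrak g}$. By [DEN, §2.3], the identity functor of $\mathcal C=\operatorname{Rep}u_q(\mathfrak g)$ has no nontrivial monoidal automorphisms, and the natural algebraic action gives an embedding $G^{ad}\hookrightarrow\operatorname{Aut}^{br}(\mathcal C)$. By §3.2, $G^{ad}$ acts algebraically. The order of $\pi_1(G^{ad})$ is the determinant of the Cartan matrix, so Theorem C applies.

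For (2), the main theorem of [DEN] gives $\operatorname{Aut}^{br}(\mathcal C)=\operatorname{Aut}(\mathfrak g)$ for large $\kappa$. By §3.2 this group acts algebraically. Every action of every group is pulled back from this one, because the identity functor has no nontrivial monoidal automorphisms.

The obstruction for $\operatorname{Aut}(\mathfrak g)$ is killed by a power of $\kappa$, by Lemma 6. It is also killed by $e(\operatorname{Aut}\mathfrak g)$. Each prime factor of the latter divides $|\operatorname{Out}\mathfrak g|$ or the Cartan determinant, and so does not divide $\kappa$. Hence the obstruction vanishes.

For (3), Bontea and Nikshych [BN] prove that
$$\operatorname{Aut}^{br}(\operatorname{Rep}D(E(N)))\cong PSp_{2N}\times\mathbb Z/2.$$
The map to $PSp_{2N}$ is the projective action on an $\operatorname{Ext}^1$-space, so it is algebraic and identifies the identity component with $PSp_{2N}$. Apply Theorem B to $Sp_{2N}\to PSp_{2N}$, and then Theorem C(2). ∎
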